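# A short proof of the mean-field limit for age and leaky memory dependent Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmutz proved propagation of chaos for age and leaky memory dependent Hawkes processes, and identified the limit as the unique weak solution of a nonlocal transport equation. We give a short proof of both results under weaker hypotheses. One counting lemma gives the existence of the limit and the rate $N^{-1/2}$. It also gives pathwise convergence without the non-expansiveness assumption used before. The transport equation is treated without a path-integral expansion. One estimate in the original statement, the rate $N^{-1/2}$ for the empirical measure in Wasserstein distance, is false as printed. We give a counterexample and prove the corrected version.

## 1. Model and results

We use the model of Schmutz [S]. A particle has state $y=(a,m)\in\mathcal S=\mathbb R_+\times\mathbb R^d$, made of an age and a memory. Given $b,\Gamma:\mathbb R^d\to\mathbb R^d$, set
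$$v(a,m)=(1,b(m)),\qquad \gamma(m)=m+\Gamma(m),\qquad J(a,m)=(0,\gamma(m)).$$
Let $\varphi_t(a,m)=(a+t,B_t m)$, $t\in\mathbb R$, be the flow of $v$ on $\mathbb R^{1+d}$.

The data $(Y_0^i,H^i)_{i\ge1}$ are i.i.d., where $Y^i_0=(A^i_0,M^i_0)\in\mathcal S$ and $H^i$ is a random continuous function. The $\pi^i$ are independent Poisson measures on $\mathbb R_+^2$ with Lebesgue intensity, independent of the data. The filtration is generated by all the data and the past of all the $\pi^i$.

**Hypotheses.** We always assume (H1).

- **(H1)** The rate $f:\mathcal S\times\mathbb R\to[0,\lambda]$ is continuous, and $|f(y,x)-f(y,x')|\le L|x-x'|$. The kernel $h:\mathbb R_+\times\mathcal S\to[-K,K]$ is Borel, and continuous in $y$. The field $b$ is $\ell$-Lipschitz, $\Gamma$ is bounded and Borel, and $\bar H_t=\mathbb EH^1_t$ is continuous.
- **(H2)** $\sup_{t\le T}\operatorname{Var}H^1_t<\infty$ for every $T$.
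- **(H3)** The field $b$ is $C^1$, preimages of Lebesgue null sets under $\gamma$ are null, and $Y^1_0$ has a density $u_0$.

The hypotheses of [S, Theorem 1] imply (H1) and (H2). Those of [S, Theorem 2] imply (H1) and (H3). Indeed, $\gamma$ is there a local $C^1$ diffeomorphism, so it has a $C^1$ inverse on each set of a countable open cover.

**A driven particle.** Call an atom $(s,z)$ of $\pi^i$ with $z\le\lambda$ a *proposal*. Proposal times form a Poisson process of rate $\lambda$. Call a real predictable process $\xi$ an *input*.

The càdlàg process $Y^{i,\xi}=(A^{i,\xi},M^{i,\xi})$ starts at $Y^i_0$ and follows $\varphi$ between proposals. It *accepts* the proposal $(s,z)$ if
$$z\le f(Y^{i,\xi}_{s-},\xi_s),$$
and in that case it jumps to $J(Y^{i,\xi}_{s-})$. Its *output* is
$$U^{i,\xi}_t=\sum_{s\le t\text{ accepted}}h(t-s,Y^{i,\xi}_{s-}).$$
This rule solves the stochastic equations of [S] for the given input, uniquely, one proposal at a time.

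**The network.** The $N$-particle system $(Y^{i,N},U^{i,N})_{i\le N}$ is driven by the common input $\xi_t=X^N_{t-}$, where
$$X^N_t=\frac1N\sum_{i=1}^N\big(H^i_t+U^{i,N}_t\big).\tag{1}$$
Here $X^N_{t-}$ is the same expression with only the jumps strictly before $t$. It is predictable and equals $X^N_t$ for almost every $t$. The network is also constructed one proposal at a time.

**The limit.** The limit equation asks for a deterministic Borel input $x$ such that
$$x_t=\bar H_t+\mathbb EU^{1,x}_t=\bar H_t+\int_0^t\mathbb E\big[h(t-s,Y^{1,x}_s)f(Y^{1,x}_s,x_s)\big]ds.\tag{2}$$
The second equality is the *compensation formula*: $\mathbb E\int W\,d\pi^i=\mathbb E\iint W\,ds\,dz$ for predictable $W$ that is nonnegative or integrable. This is the only fact from stochastic calculus that we use.

**Theorem A (propagation of chaos).** *Equation (2) has exactly one solution $x$, and it is continuous. Thus the limit processes $Y^i=(A^i,M^i):=Y^{i,x}$ exist, are pathwise unique, and are i.i.d. Under (H2), for each $T$ there is $C$ such that for all $N$,*
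$$\mathbb P\big(\exists t\le T:Y^{1,N}_t\ne Y^1_t\big)+\mathbb E\sup_{t\le T}|M^{1,N}_t-M^1_t|+\sup_{t\le T}\mathbb E|X^N_t-x_t|\le\frac C{\sqrt N}.\tag{3}$$

In [S], ages are compared through a bounded, strictly increasing $C^1$ function $\psi$ with $\psi(0)=0$. The first term of (3) gives
$$\mathbb E\sup_{t\le T}|\psi(A^{1,N}_t)-\psi(A^1_t)|\le \|\psi\|_\infty\, C/\sqrt N.$$
So (3) contains the coupling estimates of both Theorem 1 and Theorem 3 of [S].

The transport equation is
$$\partial_t\rho+\partial_a\rho+\nabla_m\!\cdot(b\rho)=-f(\cdot,x_t)\rho,\qquad \rho_t(0,\cdot)=\gamma_*\!\int_0^\infty f(a,\cdot,x_t)\rho_t(a,\cdot)\,da,\qquad\rho_0=u_0,$$
coupled with
$$x_t=\bar H_t+\int_0^t\big\langle\rho_s,\,h(t-s,\cdot)f(\cdot,x_s)\big\rangle ds.\tag{4}$$
Brackets denote integration over $\mathcal S$. As in [S], a *weak solution* is a pair $(\rho,x)\in C(\mathbb R_+,L^1(\mathcal S))\times C(\mathbb R_+)$ that satisfies (4) and, for all $G\in C_c^\infty(\mathbb R_+\times\mathcal S)$,
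$$0=\langle u_0,G_0\rangle+\int_0^\infty\big\langle\rho_s,\ (\partial_s+v\cdot\nabla)G_s+f(\cdot,x_s)(G_s\circ J-G_s)\big\rangle ds.\tag{5}$$

**Theorem B (the limit equation).** *Under (H3), $Y^1_t$ has a density $\rho_t$, and $(\rho,x)$ is the unique weak solution.*

This contains [S, Theorem 2]. Convergence of the empirical measure is deduced in Section 6.

## 2. Previous work and what is new

To our knowledge, [S] has the only earlier proof for this model. It uses Sznitman's coupling [Sz], as adapted to Hawkes processes by Delattre, Fournier and Hoffmann [DFH]. We use the same coupling.

Chevallier [C] and Raad, Ditlevsen and Löcherbach [RDL] treat models with age but no leaky memory, and they already need no regularity in the age. Fonte and Schmutz [FS] prove well-posedness of the transport equation for $d=1$ and linear $b$, using two successive fixed-point arguments.

We borrow two further ideas. Estimating the first time at which coupled jump processes separate is a standard device for Markov processes; see Durmus, Guillin and Monmarché [DGM] and Monmarché [M]. Duhamel formulas in total variation norm are used for one-dimensional neuron models by Cañizo and Yoldaş [CY] and by Dumont and Gabriel [DG].

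The main simplification here is that $f$, $h$ and $\Gamma$ never need a Lipschitz estimate in the state. Before two coupled particles separate, their states are equal. Afterwards, it is enough to count proposals.

| Step | In [S] | Here |
|---|---|---|
| Limit process and convergence | Itô's formula for $\psi(A)$, Lipschitz estimates in every variable, a three-term splitting, the Itô isometry | Lemma 1 |
| Pathwise convergence | A second proof, assuming that $B_t$ and $\gamma$ are 1-Lipschitz | The same lemma, with no extra assumption |
| Density and $L^1$ continuity | A path-integral series, analysed term by term | A union bound and a coupling inequality |
| Uniqueness | A quoted representation by characteristics, with a boundary source and Jacobians | One family of test functions |

We also drop the Lipschitz conditions on $f$, $h$ and $\Gamma$ in the state, the condition on $\psi'$, the differentiability of $\nabla\cdot b$, and the smoothness and properness of $\gamma$. Sections 3–5 contain the complete proofs of Theorems A and B and use no result from the papers above.

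## 3. The counting lemma

Fix a particle and omit its index. For inputs $\xi,\eta$, put
$$D_t=\mathbf 1\{\exists s\le t:Y^\xi_s\ne Y^\eta_s\}+\sup_{s\le t}|M^\xi_s-M^\eta_s|+|U^\xi_t-U^\eta_t|.$$

**Lemma 1.** *Let $c_T=(1+2\|\Gamma\|_\infty e^{\ell T}+2K)(1+\lambda T)L$. For $t\le T$,*
$$\mathbb ED_t\le c_T\int_0^t\mathbb E|\xi_s-\eta_s|\,ds.$$

*Proof.* Call a proposal $(s,z)$ *disputed* if exactly one of the inequalities
$$z\le f(Y^\xi_{s-},\xi_s),\qquad z\le f(Y^\xi_{s-},\eta_s)$$
holds. The same state $Y^\xi_{s-}$ appears in both. Let $\tau$ be the time of the first disputed proposal. By induction over the proposals, the two particles make the same decisions and have the same state on $[0,\tau)$.

The probability of $\{\tau\le t\}$ is at most the expected number of disputed proposals in $[0,t]$. By compensation,
$$\mathbb P(\tau\le t)\le L\int_0^t\mathbb E|\xi_s-\eta_s|\,ds.\tag{6}$$

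Let $R$ be the number of proposals in $[\tau,t]$, with $R=0$ if $\tau>t$. Since $\mathbf 1_{\{\tau<s\}}$ is predictable,
$$\mathbb ER=\mathbb P(\tau\le t)+\lambda\int_0^t\mathbb P(\tau<s)\,ds\le(1+\lambda T)\,\mathbb P(\tau\le t).\tag{7}$$

The indicator in $D_t$ is at most $R$. The contributions of jumps before $\tau$ cancel, so $|U^\xi_t-U^\eta_t|\le2KR$ and, for $s\le t$,
$$|M^\xi_s-M^\eta_s|\le2\|\Gamma\|_\infty R+\ell\int_0^s|M^\xi_r-M^\eta_r|\,dr.$$
Grönwall's lemma now gives $D_t\le(1+2\|\Gamma\|_\infty e^{\ell T}+2K)R$. Combine this with (6) and (7). ∎

## 4. Proof of Theorem A

**Existence and uniqueness.** For a deterministic input $\xi$ on $[0,T]$, set
$$\Phi(\xi)_t=\bar H_t+\mathbb EU^\xi_t=\bar H_t+\mathbb E\int_0^t h(r,Y^\xi_{t-r})f(Y^\xi_{t-r},\xi_{t-r})\,dr.$$
The path $Y^\xi$ has finitely many jumps on $[0,T]$, so $\Phi$ maps $C[0,T]$ to itself by dominated convergence. By Lemma 1,
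$$|\Phi(\xi)_t-\Phi(\eta)_t|\le c_T\int_0^t|\xi_s-\eta_s|\,ds.$$
Hence $\Phi$ is $\frac12$-Lipschitz on bounded Borel inputs for the norm $\sup_{t\le T}e^{-2c_Tt}|\xi_t|$. Banach's theorem gives a continuous fixed point. Any solution of (2) is bounded on $[0,T]$, so it equals this fixed point. By uniqueness, the fixed points for different $T$ are consistent.

**Convergence.** Write $U^i=U^{i,x}$. By (1),
$$X^N_t-x_t=\frac1N\sum_{i=1}^N\big(U^{i,N}_t-U^i_t\big)+\frac1N\sum_{i=1}^N\big(H^i_t+U^i_t-x_t\big).$$
The terms of the second sum are i.i.d., and they are centred by (2). On $[0,T]$, each output is bounded by $K$ times a Poisson variable of mean $\lambda T$. Together with (H2), this shows that
$$\sigma^2:=\sup_{t\le T}\operatorname{Var}(H^1_t+U^1_t)<\infty,$$
and that $\Delta(t):=\mathbb E|X^N_t-x_t|$ is bounded on $[0,T]$.

Apply Lemma 1, with $\xi_s=X^N_{s-}$ and $\eta=x$, to each term of the first sum. This gives
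$$\Delta(t)\le c_T\int_0^t\Delta(s)\,ds+\frac\sigma{\sqrt N}.$$
By Grönwall's lemma, $\Delta(t)\le\sigma e^{c_Tt}/\sqrt N$. Lemma 1 then gives $\mathbb ED_T\le\sigma e^{c_TT}/\sqrt N$ for every particle. So (3) holds with $C=2\sigma e^{c_TT}$. ∎

## 5. Proof of Theorem B

Write $Y=(A,M)=Y^1$, and extend densities by zero to $\mathbb R^{1+d}$. Under (H3), the flow is $C^1$ in time and space, and $\varphi_t$ and $B_t$ are diffeomorphisms.

**Step 1: $Y_t$ has a density.** Let $Q\subset\mathbb R^{1+d}$ be a Borel null set. Its section $Q_a=\{m:(a,m)\in Q\}$ is null for almost every $a$. So, almost surely, $Q_{t-s}$ is null for every proposal time $s\le t$.

Condition on $\pi^1$. By independence, $Y_0$ still has density $u_0$. There are finitely many possibilities for the set of accepted proposals in $[0,t]$. The empty set gives $Y_t=\varphi_t(Y_0)$. A set with times $s_1<\dots<s_k$ gives
$$Y_t=\big(t-s_k,\ \Theta(M_0)\big),\qquad\Theta=B_{t-s_k}\circ\gamma\circ B_{s_k-s_{k-1}}\circ\cdots\circ\gamma\circ B_{s_1}.$$
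The sets $\varphi_t^{-1}(Q)$ and $\Theta^{-1}(Q_{t-s_k})$ are null. So each of these finitely many candidates for $Y_t$ lies in $Q$ with conditional probability zero. Which candidate occurs depends on $Y_0$, but the union bound gives $\mathbb P(Y_t\in Q)=0$ regardless.

**Step 2: $\rho$ is continuous in $L^1$.** Let $P_rw=(w\circ\varphi_{-r})\,|\det D\varphi_{-r}|$ be the push-forward of $w$ by $\varphi_r$. Each $P_r$ is an isometry of $L^1(\mathbb R^{1+d})$. As $r\to0$ we have $P_rw\to w$ in $L^1$: for $w\in C_c$ by dominated convergence, and then for all $w$ by density.

We have $Y_t=\varphi_{t-s}(Y_s)$ unless a proposal falls between $s$ and $t$, which has probability at most $\lambda|t-s|$. Therefore
$$\|\rho_t-\rho_s\|_1\le2\lambda|t-s|+\|P_{t-s}\rho_s-\rho_s\|_1\longrightarrow0\qquad\text{as }t\to s.$$

**Step 3: $(\rho,x)$ is a weak solution.** Equation (4) is (2). For a test function $G$, the chain rule between jumps gives
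$$0=G_0(Y_0)+\int_0^\infty\big[(\partial_s+v\cdot\nabla)G_s\big](Y_s)\,ds+\sum_{s\text{ accepted}}(G_s\circ J-G_s)(Y_{s-}).$$
Taking expectations and using compensation gives (5).

**Step 4: uniqueness.** Let $(\tilde\rho,\tilde x)$ be any weak solution, and put $\tilde q_s=f(\cdot,\tilde x_s)\tilde\rho_s$. By mollification, (5) holds for the restriction of any $G\in C^1_c(\mathbb R\times\mathbb R^{1+d})$.

Fix $t$ and $g\in C^1_c(\mathbb R^{1+d})$ with $|g|\le1$. The function $g_s=g\circ\varphi_{t-s}$ is constant along the flow, so $(\partial_s+v\cdot\nabla)g_s=0$. In (5), take $G_s=\chi(s)g_s$, where $\chi\in C_c^1(\mathbb R)$ equals $1$ on $[0,t]$, decreases on $[t,t+\varepsilon]$, and vanishes afterwards. Since $s\mapsto\langle\tilde\rho_s,g_s\rangle$ is continuous, letting $\varepsilon\to0$ gives
$$\langle\tilde\rho_t,g\rangle=\langle u_0,g_0\rangle+\int_0^t\langle\tilde q_s,\ g_s\circ J-g_s\rangle\,ds.$$

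The same identity holds for $\rho$, with $q_s=f(\cdot,x_s)\rho_s$. Subtract the two identities, use $|g_s\circ J-g_s|\le2$, and take the supremum over $g$. Together with (4) and $\|\rho_s\|_1=1$, this yields
$$\begin{aligned}\|\rho_t-\tilde\rho_t\|_1+|x_t-\tilde x_t|&\le(2+K)\int_0^t\|q_s-\tilde q_s\|_1\,ds\\&\le(2+K)\int_0^t\big(\lambda\|\rho_s-\tilde\rho_s\|_1+L|x_s-\tilde x_s|\big)\,ds.\end{aligned}$$
Grönwall's lemma gives $(\tilde\rho,\tilde x)=(\rho,x)$. ∎

## 6. The empirical measure, and a correction

Assume (H2), and let $\psi$ be as in Section 1. Let $\mu_t$ be the law of $(\psi(A^1_t),M^1_t)$, and set
$$\mu^N_t=\frac1N\sum_{i=1}^N\delta_{(\psi(A^{i,N}_t),M^{i,N}_t)},\qquad\bar\mu^N_t=\frac1N\sum_{i=1}^N\delta_{(\psi(A^{i}_t),M^{i}_t)}.$$
The remaining assertion of [S, Theorem 1] is
$$\sup_{t\le T}\mathbb E\,W_1(\mu^N_t,\mu_t)=O(N^{-1/2}).\tag{W}$$
It is deduced there from [FG, Theorem 1], which does not give this rate in dimension $d+1\ge2$.

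**Proposition 2.** *For every $d\ge1$, there are data satisfying the hypotheses of [S, Theorem 1] for which (W) fails.*

*Proof.* Take any admissible coefficients and $H^i=0$. Let $(\psi(A^i_0),M^i_0)$ be uniform on $[0,c]^{d+1}$, where $c=\psi(1)>0$.

Put $r=\frac c2(2N)^{-1/(d+1)}$. The cubes of side $2r$ centred at the $N$ atoms of $\mu^N_0$ have total $\mu_0$-mass at most $\frac12$. The remaining mass must move a distance at least $r$, so
$$W_1(\mu^N_0,\mu_0)\ge\tfrac c4(2N)^{-1/(d+1)}.$$
This contradicts (W) for $d\ge2$.

For $d=1$, use the theorem of Ajtai, Komlós and Tusnády [AKT], also recalled in [FG, §1.2]. It states that the empirical measure of $N$ independent uniform points in a square has expected $W_1$ error at least $c'\sqrt{\log N/N}$, with $c'>0$. ∎

The hypotheses of [S] also allow $\mathbb E|M^1_0|=\infty$, in which case the left side of (W) is infinite. So a corrected general rate needs a moment assumption.

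**Corollary C.** *Assume (H1) and (H2), and fix $T$.*

1. *For every measurable function $F$ of the path on $[0,T]$ with $|F|\le1$,*
$$\mathbb E\Big|\frac1N\sum_{i=1}^NF(Y^{i,N})-\mathbb EF(Y^1)\Big|\le\frac{2C+1}{\sqrt N}.$$
*Moreover, for each $t$, $\frac1N\sum_i\delta_{(Y^{i,N}_t,X^N_t)}$ converges weakly, in probability, to $\operatorname{Law}(Y^1_t)\otimes\delta_{x_t}$.*

2. *We have $\sup_{t\le T}\mathbb E\,W_1(\mu^N_t,\bar\mu^N_t)=O(N^{-1/2})$. Hence (W) holds for the network if and only if it holds with the i.i.d. empirical measure $\bar\mu_t^N$ in place of $\mu_t^N$.*

3. *If $\mathbb E|M^1_0|^p<\infty$ for some $p>1+1/d$, then*
$$\sup_{t\le T}\mathbb E\,W_1(\mu^N_t,\mu_t)=O(r_N),\qquad r_N=\begin{cases}N^{-1/2}\log(1+N),&d=1,\\ N^{-1/(d+1)},&d\ge2.\end{cases}$$

By the proof of Proposition 2, the rate in part 3 is optimal for $d\ge2$. For $d=1$ it is optimal up to a factor $\sqrt{\log N}$.

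*Proof.* (1) By (3), replacing each $Y^{i,N}$ by $Y^i$ costs at most $2C/\sqrt N$. The resulting i.i.d. average has standard deviation at most $1/\sqrt N$. For the weak convergence, apply this bound to a countable convergence-determining family of bounded continuous functions of $Y_t$, and use that $X^N_t\to x_t$ in probability.

(2) Match the $i$-th atoms of the two measures and use (3). The equivalence follows from the triangle inequality.

(3) Let $\Pi$ be the number of proposals of particle 1 in $[0,T]$. By Grönwall's lemma,
$$\sup_{t\le T}|M^1_t|\le\big(|M^1_0|+T|b(0)|+\|\Gamma\|_\infty\Pi\big)e^{\ell T}.$$
So the $p$-th moments of $\mu_t$ are bounded on $[0,T]$. Fournier and Guillin [FG, Theorem 1] prove that, for $p>1+1/d$, the empirical measure of $N$ independent samples from a law $\mu$ on $\mathbb R^{d+1}$ has expected $W_1$ error at most $C_{d,p}\big(\int|z|^p\,d\mu\big)^{1/p}r_N$. Apply this to $\bar\mu^N_t$ and use part 2. ∎

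## References

[AKT] M. Ajtai, J. Komlós and G. Tusnády, On optimal matchings, *Combinatorica* 4 (1984), 259–264.

[C] J. Chevallier, Mean-field limit of generalized Hawkes processes, *Stochastic Process. Appl.* 127 (2017), 3870–3912.

[CY] J. A. Cañizo and H. Yoldaş, Asymptotic behaviour of neuron population models structured by elapsed-time, arXiv:1803.07062.

[DFH] S. Delattre, N. Fournier and M. Hoffmann, Hawkes processes on large networks, *Ann. Appl. Probab.* 26 (2016), 216–261.

[DG] G. Dumont and P. Gabriel, The mean-field equation of a leaky integrate-and-fire neural network: measure solutions and steady states, arXiv:1710.05596.

[DGM] A. Durmus, A. Guillin and P. Monmarché, Piecewise deterministic Markov processes and their invariant measures, arXiv:1807.05421.

[FG] N. Fournier and A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, *Probab. Theory Related Fields* 162 (2015), 707–738.

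[FS] C. Fonte and V. Schmutz, Long time behavior of an age and leaky memory-structured neuronal population equation, arXiv:2106.11110.

[M] P. Monmarché, Elementary coupling approach for non-linear perturbation of Markov processes with mean-field jump mechanisms and related problems, arXiv:1809.10953.

[RDL] M. B. Raad, S. Ditlevsen and E. Löcherbach, Stability and mean-field limits of age dependent Hawkes processes, *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020), 1958–1990.

[S] V. Schmutz, Mean-field limit of age and leaky memory dependent Hawkes processes, *Stochastic Process. Appl.* 149 (2022), 39–59. Statements and numbering refer to the arXiv version.

[Sz] A.-S. Sznitman, Topics in propagation of chaos, in *École d'Été de Probabilités de Saint-Flour XIX*, Lecture Notes in Math. 1464, Springer, 1991, 165–251.
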